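# Coupler Reconfiguration with Approximation Guarantees for Tunable Coupler-Based Superconducting Quantum Computers

Claude

*Autonomous unpublished manuscript*

## Abstract

The CA-CORE method of Hour et al. places the qubits of a circuit on a grid and enables diagonal couplers under a frequency-collision constraint. Its aim is to make as many two-qubit gates as possible directly executable. We prove that its worst-case ratio to the optimum is exactly 1/6. Replacing its greedy path by the best published path algorithm guarantees 4/15, and even an optimal path cannot guarantee more than 1/3. We give a randomized polynomial-time method that reaches 0.448 of the optimum in expectation, for every circuit and every grid. A deterministic cubic-time variant reaches 1/3 − o(1) on large grids. Neither method ever scores below CA-CORE. We also show that the problem has no polynomial-time approximation scheme unless P = NP. All results are analytical.

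*Keywords*: quantum computing, application-specific architecture, qubit placement, approximation algorithms

## 1. Introduction

A superconducting quantum computer (SQC) can apply a two-qubit gate only across a coupler. Any other gate needs SWAP operations, which add depth and error. Tunable couplers let a compiler choose the coupling map for each circuit, but hardware constraints forbid some combinations of couplers.

Li et al. [1] designed circuit-specific lattices with greedy rules. Lin et al. [2] optimized the couplers with an exact solver, which has no polynomial time bound. Hour et al. [3] introduced Context-Aware Coupler Reconfiguration (CA-CORE). It builds a heavy path through the qubits, folds the path into a grid, and adds admissible couplers. They report average SWAP reductions of up to 42.47% against fixed topologies, but do not bound the distance from the best layout.

To our knowledge, no approximation guarantee has been published for this problem. The best one we can derive from published algorithms is 4/15, using the maximum travelling salesman algorithm of Dudycz et al. [4]. The obstacle is that a path has one edge per qubit, while a coupling map can have three. We therefore optimize two-dimensional patches in place of a path.

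Our contributions are the following.

- We show that CA-CORE has ratio exactly 1/6, and that folding a maximum-weight path guarantees no more than 1/3 (Proposition 2).
- We give a polynomial-time method with ratio ρ − ε for any fixed ε > 0 (Theorem 7), where
$$\rho=\frac{1-e^{-2}}{2}+\frac{2}{15e}\left(\frac4e-1-e^{-2}\right)=0.4488\ldots$$
- We extend the method to an objective that accounts for SWAP distances (Corollary 8), and give a cubic-time variant with ratio 1/3 − o(1) (Theorem 9).
- We prove that ratios arbitrarily close to 1 are NP-hard (Theorem 10).

Section 2 defines the problem and analyses path folding. Section 3 describes the method, and Section 4 proves its guarantees. Sections 5 and 6 cover limitations and related work, and Section 7 concludes.

## 2. Background and Motivation

### 2.1 Layouts and Hardware Constraints

For distinct qubits $u,v$, let $w(uv)\ge0$ be the number of two-qubit gates acting on them. The device is a grid of $N=RC$ sites, with $R$ rows and $C\ge R$ columns. We add idle qubits so that there are exactly $N$ qubits, and measure running times in terms of $N$.

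A *cell* is a $2\times2$ square of sites. Horizontal and vertical neighbours can always be coupled. A *crossed* cell also couples its two diagonal pairs. The constraint of [1, 3] is that no two crossed cells share a side. We call such a set of cells *legal*.

A *layout* is a bijection from qubits to sites together with a legal set of crossed cells. Its *value* is the total weight of the coupled pairs, that is, the number of gates executable without moving a qubit. This is the correlation weight that CA-CORE seeks to maximize. Couplers of weight zero can be switched off without changing it.

We fix an optimal layout and write OPT for its value. For a set $U$ of qubits, $w^*(U)$ is the weight of the pairs inside $U$ that this layout couples. A *linear forest* is a union of vertex-disjoint paths.

**Lemma 1.** *The couplers of any layout split into three linear forests. In particular, each site has at most six couplers and lies in at most two crossed cells.*

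*Proof.* The horizontal couplers form one linear forest and the vertical couplers another. Two cells at a common site share a side unless they are diagonally opposite. So a site has at most two diagonal couplers, and if it has two, they are collinear. The diagonal couplers therefore form straight paths. ∎

### 2.2 Published Results Used

- **Tours [4].** In a complete graph on $n$ vertices with nonnegative weights, a Hamiltonian cycle of at least 4/5 of the maximum weight can be found in time $O(n^3)$.
- **2-matchings [5].** A maximum-weight subgraph with all degrees at most 2 can be found in time $O(n^3)$.
- **Bounded differences [6].** Let $f$ be a function of $m$ independent variables, and suppose that changing one variable changes $f$ by at most $c$. Then $\Pr[|f-\mathbb Ef|\ge t]\le2\exp(-2t^2/(mc^2))$.
- **Three-dimensional matching [7].** There are constants $\eta>0$ and $B$ with the following property. For instances with three parts of size $q$, in which each element lies in at most $B$ triples, it is NP-hard to distinguish those with a perfect matching from those whose matchings have at most $(1-\eta)q$ triples.

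Adding a vertex with zero-weight edges turns the first result into one for Hamiltonian paths. By Lemma 1, some Hamiltonian path weighs at least OPT/3. Folding the computed path back and forth along the rows thus gives the baseline ratio 4/15.

### 2.3 Motivation

CA-CORE scans the pairs by decreasing weight and accepts a pair if the accepted pairs still form a linear forest. It joins this forest into one path and folds the path along the rows. Finally, it colours the cells like a checkerboard and keeps the diagonals of the heavier colour.

**Proposition 2.**

(a) *CA-CORE always has value at least OPT/6.*

(b) *On some instances its value is at most $(1/6+o(1))\,\mathrm{OPT}$.*

(c) *On some instances, folding any maximum-weight Hamiltonian path along the rows gives at most $(1/3+o(1))\,\mathrm{OPT}$, whichever cells are crossed.*

*Proof.* (a) We adapt the usual analysis of greedy tours [8]. For $t>0$, let $F_t$ be the accepted pairs of weight at least $t$. Let $E_t$ be the pairs of weight at least $t$ that the optimal layout couples. By the greedy rule, each pair of $E_t$ touches an interior vertex of a path of $F_t$, or joins the two ends of such a path.

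By Lemma 1, a path with $a$ edges accounts for at most $6(a-1)+1\le6a$ pairs. Hence $|E_t|\le6|F_t|$. Integrating over $t$ proves (a), since folding preserves the accepted pairs.

(b) Let $R=C=3s$. Take centres $c_1,\dots,c_{s^2}$, and join each to six private leaves with weight $s$. Each star fits in a $3\times3$ block with two opposite cells crossed, so $\mathrm{OPT}\ge6s^3$.

Give each pair $c_ic_{i+1}$ weight $s+1$. CA-CORE accepts these pairs first, so the centres are consecutive on its path. They fill all the rows they meet, except possibly the first and the last. Only centres in the first two or last two of these rows can be next to a leaf, and there are at most $12s$ of them. The value is at most $(s+1)s^2+72s^2$.

(c) Use the same stars, without the pairs $c_ic_{i+1}$. For two leaves $a_i,b_i$ of each $c_i$, raise the weight to $s+1$. Give each pair $b_ia_{i+1}$ weight 1. A path has at most two edges at each centre, so every maximum-weight path contains $a_1c_1b_1a_2c_2b_2\cdots$ as a subpath.

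As in (b), at most $12s$ centres can be next to one of their four other leaves. The value is at most $(2s+3)s^2+48s^2$, while $\mathrm{OPT}\ge6s^3$. ∎

## 3. Proposed Patch-Based Coupler Reconfiguration

### 3.1 Overall Architecture

Fix an integer $k\ge2$, and suppose for now that $R\ge2k$. A *patch* assigns distinct qubits to the sites of a $k\times k$ grid and specifies a legal set of its cells. Its weight $w(P)$ is the weight of the pairs it couples. Put
$$\theta=k^2/N,\qquad m=\lfloor R/k\rfloor\lfloor C/k\rfloor .$$
The device contains $m$ disjoint $k\times k$ *blocks*. Algorithm 1 fills them with random patches and then repairs the gaps left by repeated qubits.

**Algorithm 1: Patch-based reconfiguration**

1. Compute an optimal patch distribution $p$ (Section 3.2).
2. For $j=1,\dots,m$, draw $P_j$ independently from $p$. Copy its crossed cells into block $j$. Also copy those of its qubits that occur in no earlier patch (Section 3.3).
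3. Lay a heavy tour of the unplaced qubits along the vacant sites (Section 3.4).
4. Choose the crossed cells optimally, both for this placement and for that of CA-CORE. Return the better layout (Section 3.5).

### 3.2 Patch Distribution Generation

We solve the following linear program over probability distributions $p$ on patches:
$$\Phi=\max\ \frac1\theta\sum_Pp(P)\,w(P)\quad\text{subject to}\quad\sum_{P\ni v}p(P)=\theta\ \text{ for every qubit }v. \tag{1}$$
It has at most $N^{k^2}2^{k^2}$ variables, so it is solvable in polynomial time for fixed $k$.

**Lemma 3.** *Program (1) is feasible, and $\Phi\ge(1-1/k)^2\,\mathrm{OPT}$.*

*Proof.* We use a cyclic form of the shifting technique [9]. Wrap the optimal layout into a torus, leaving the cells on the seams uncrossed. The crossed cells are still legal.

Choose one of the $N$ windows of size $k\times k$ uniformly at random, and read it as a patch. Each qubit lies in exactly $k^2$ windows, so this distribution is feasible. Each coupler of the optimal layout is present in at least $(k-1)^2$ windows. The expected weight is therefore at least $(k-1)^2\,\mathrm{OPT}/N$. ∎

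### 3.3 Grid Topology Generation

Step 2 places each qubit at its first occurrence and leaves its later sites vacant. Sites outside the blocks are also vacant. Cells in different blocks have no common site, so the crossed cells form a legal set.

One draw contains a given qubit with probability $\theta$. It contains at least one of two given qubits with probability at most $2\theta$. By independence,
$$\Pr[i\text{ draws miss }u]=(1-\theta)^i,\qquad\Pr[i\text{ draws miss both }u\text{ and }v]\ge(1-2\theta)^i. \tag{2}$$
Call a pair *kept* if some $P_j$ couples it and neither of its qubits occurs in an earlier patch. Kept pairs are coupled in the resulting layout. Let $G_1$ be their total weight.

**Lemma 4.** $\mathbb E\,G_1\ge\tfrac12\big(1-(1-2\theta)^m\big)\,\Phi$.

*Proof.* The patch $P_j$ has expected weight $\theta\Phi$ and is independent of the earlier draws. By (2), the pairs kept in block $j$ have expected weight at least $\theta\Phi(1-2\theta)^{j-1}$. A pair is kept in at most one block, so we may sum over $j$. ∎

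### 3.4 Filling the Vacancies

Let $U$ be the set of unplaced qubits. There are exactly $|U|$ vacancies, which we list row by row from left to right. Let $A$ be the number of horizontally adjacent pairs of vacancies within blocks. Each such pair is consecutive in the list.

If $|U|<3$, we fill the vacancies arbitrarily. Otherwise we compute a 4/5-approximate maximum tour on $U$ and write it along the list, using the best of its $|U|$ rotations. Let $G_2$ be the weight of the coupled pairs inside $U$ after this step.

**Lemma 5.** *If $|U|\ge3$, then $G_2\ge\dfrac4{15}\,w^*(U)\,\dfrac A{|U|}$.*

*Proof.* By Lemma 1, $U$ contains a linear forest of weight at least $w^*(U)/3$. This forest extends to a tour, so the computed tour weighs at least $\frac4{15}w^*(U)$. Each tour edge lands on a given consecutive pair of vacancies in exactly one rotation. On average, a fraction $A/|U|$ of the tour weight therefore lands on the pairs counted by $A$. ∎

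### 3.5 Exact Selection of Diagonal Couplers

For a fixed placement, give each cell $c$ the weight $g(c)$ of its two diagonal pairs. A legal set is an independent set in the side-sharing graph of the cells, and the checkerboard colouring shows that this graph is bipartite. The standard minimum-cut reduction therefore applies.

Join a source to each black cell $c$, and each white cell $c$ to a sink, with capacity $g(c)$. Join each black cell to its white neighbours with infinite capacity. A minimum cut gives a minimum-weight vertex cover, whose complement is an optimal legal set.

Step 4 thus never lowers the value, and the output is at least as good as that of CA-CORE. By comparison, keeping a single colour can lose half of the diagonal weight. This happens when that weight is split equally between two distant cells of opposite colours.

### 3.6 Cycle Tiles for a Faster Variant

Our second method replaces the path by a maximum-weight 2-matching, which can be computed exactly. Its cycles must then be packed almost without gaps. Each odd cycle needs a diagonal, and these diagonals must not conflict.

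**Lemma 6.** *For every $\ell\ge3$, the infinite grid can be partitioned into tiles of $\ell$ sites, with height 2 and width $\lceil\ell/2\rceil$, so that a single legal set of cells gives every tile a Hamiltonian cycle. Each crossed cell lies in the bounding box of the tile that uses it.*

*Proof.* Put $a=\lceil\ell/2\rceil$ and
$$T=\{(0,c):0\le c<a\}\cup\{(1,c):0\le c<\ell-a\}.$$
The homomorphism $(r,c)\mapsto ar+c \bmod \ell$ maps $T$ bijectively onto $\mathbb Z_\ell$. Hence the translates of $T$ by its kernel $\Lambda$ partition $\mathbb Z^2$.

For even $\ell$, the tile is a rectangle whose boundary is the required cycle. For odd $\ell$, the cycle also uses the diagonal from $(0,a-1)$ to $(1,a-2)$. The crossed cells are then the $\Lambda$-translates of one cell. Neither 1 nor $a$ is divisible by $\ell$, so $\Lambda$ contains no unit vector and no two of these cells share a side. ∎

**Algorithm 2: Cycle-based reconfiguration** (for $R\ge36$, with $L=\lfloor\sqrt R\rfloor$)

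1. Compute a maximum-weight 2-matching. Cut each component with more than $L$ qubits into paths of at most $L$ qubits.
2. Set components aside, in increasing order of weight per qubit, until at least $5LN/R$ qubits are set aside.
3. For $3\le\ell\le L$, let $n_\ell$ count the qubits in the remaining $\ell$-cycles. Reserve a band of $\lceil n_\ell/(C-2L)\rceil+2$ rows, and put these cycles on tiles from Lemma 6 that lie inside it.
4. Concatenate the remaining paths and fold them into one further band. Put the qubits that were set aside on the unused sites.
5. Apply Section 3.5 to this placement, to the 4/15 baseline and to the CA-CORE placement. Return the best layout.

For $R<36$, only the last two candidates are used.

## 4. Evaluation

We evaluate the methods by worst-case analysis. Table 1 summarizes the results.

| Method | Guaranteed fraction of OPT | Time |
|---|---|---|
| CA-CORE [3] | 1/6, tight | $O(N^2\log N)$ |
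| Folded path from [4] | 4/15 | $O(N^3)$ |
| Folded maximum-weight path | 1/3, tight | NP-hard |
| Algorithm 2 | $\max\{4/15,\ 1/3-O(R^{-1/2})\}$ | $O(N^3)$ |
| Algorithm 1 | **0.448**, in expectation | polynomial |

*Table 1. Worst-case guarantees for the weight of directly executable gates.*

### 4.1 Approximation Ratio

**Theorem 7.** *For every fixed $\varepsilon>0$ there is a randomized polynomial-time algorithm that, for every circuit and every grid, returns a layout of expected value at least $(\rho-\varepsilon)\,\mathrm{OPT}$. The value is never below that of CA-CORE.*

*Proof.* We analyse Algorithm 1 with $k$ fixed. Below, $o(1)$ denotes terms that tend to zero as $R\to\infty$, uniformly in $C\ge R$ and in the weights. We have $\theta\to0$ and $1-2k/R\le m\theta\le1$, so
$$(1-\theta)^m=e^{-1}+o(1),\qquad(1-2\theta)^m=e^{-2}+o(1).$$
The gains $G_1$ and $G_2$ involve disjoint sets of qubits, so the final value is at least $G_1+G_2$. Lemmas 3 and 4 give
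$$\mathbb E\,G_1\ge\left[\Big(1-\frac1k\Big)^2\,\frac{1-e^{-2}}2-o(1)\right]\mathrm{OPT}. \tag{3}$$

*Expectations for the filling step.* By (2),
$$\mathbb E|U|=(e^{-1}+o(1))N,\qquad\mathbb E\,w^*(U)\ge(e^{-2}-o(1))\,\mathrm{OPT}. \tag{4}$$
Fix a horizontal pair of sites in block $j$ and condition on $P_j$. Both sites are vacant exactly when both of their qubits occurred earlier. By (2) and inclusion–exclusion, this has probability at least
$$1-2(1-\theta)^{j-1}+(1-2\theta)^{j-1}.$$
Each block has $k(k-1)=(1-1/k)\theta N$ horizontal pairs. Summing over the blocks gives
$$\mathbb EA\ge\Big(1-\frac1k\Big)N\left[m\theta-2\big(1-(1-\theta)^m\big)+\frac{1-(1-2\theta)^m}2\right].$$
The bracket equals $J+o(1)$, where $J=\frac12(4/e-1-e^{-2})=0.1680\ldots$

*Concentration.* Replace one draw $P_j$ by another patch $P_j'$. A site can change between vacant and occupied in only two cases: it lies in block $j$, or it is the first occurrence after block $j$ of a qubit of $P_j$ or $P_j'$. At most $3k^2$ sites change, so $A$ and $|U|$ each change by at most $6k^2$.

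Let $\mathcal E$ be the event that both are within $N^{2/3}$ of their means. Since $m\le N$, the bounded differences inequality gives $\Pr[\mathcal E]=1-o(1)$. On $\mathcal E$, for large $R$, we have $|U|\ge3$ and
$$A/|U|\ge(1-1/k)\,eJ-o(1).$$
Since $w^*(U)\le\mathrm{OPT}$ always holds, (4) implies
$$\mathbb E\big[w^*(U)\mathbf 1_{\mathcal E}\big]\ge(e^{-2}-o(1))\,\mathrm{OPT}.$$
Lemma 5 now yields
$$\mathbb E\,G_2\ge\left[\Big(1-\frac1k\Big)\frac{4J}{15e}-o(1)\right]\mathrm{OPT}. \tag{5}$$
Adding (3) and (5), the expected value is at least $[(1-1/k)^2\rho-o(1)]\,\mathrm{OPT}$. Choose $k$, and then $R_0$, so that this is at least $(\rho-\varepsilon)\,\mathrm{OPT}$ whenever $R\ge R_0$.

*Narrow grids.* If $R<R_0$, use patches and blocks of size $R\times k$, with $\theta=k/C$ and $m=\lfloor C/k\rfloor$. In Lemma 3, shift the window only horizontally. Each qubit lies in $k$ of the $C$ windows and each coupler in at least $k-1$, so $\Phi\ge(1-1/k)\,\mathrm{OPT}$.

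A block again has $(1-1/k)\theta N$ horizontal pairs, and its size is bounded by a constant. The argument above therefore applies with $C\to\infty$. The remaining grids have bounded size and are solved by enumeration.

All steps take polynomial time for fixed $\varepsilon$, and step 4 gives the comparison with CA-CORE. ∎

### 4.2 Accounting for SWAP Distances

If two qubits are at distance $d(u,v)$ in the coupling map, then $d(u,v)-1$ SWAPs make them adjacent. For a fixed integer $D\ge1$, define
$$\mathrm{val}_D=\sum_{uv}w(uv)\Big(D-\min\{d(u,v)-1,\ D\}\Big).$$
This counts the SWAPs saved against an allowance of $D$ per gate, with each gate measured from the initial layout. The case $D=1$ is the value studied above.

**Corollary 8.** *For fixed $D$ and $\varepsilon>0$, a randomized polynomial-time algorithm finds a layout whose expected $\mathrm{val}_D$ is at least $(1-e^{-2})/2-\varepsilon$ times the maximum.*

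*Proof.* Let $w(P)$ be $\mathrm{val}_D$ computed inside the patch. Run steps 1 and 2, fill the vacancies arbitrarily, and leave all couplers on.

A path of at most $D$ couplers, together with the crossed cells it uses, fits in a $(D+1)\times(D+1)$ box. It is therefore present in at least $(k-D)^2$ windows. Lemma 3 holds with the factor $(1-D/k)^2$.

If two qubits are both placed from $P_j$, their final distance is at most their distance in $P_j$. So Lemma 4 holds for this objective as well. Take $k$ large, and treat narrow grids as before. ∎

### 4.3 Scalable Time Complexity

**Theorem 9.** *Algorithm 2 runs in time $O(N^3)$. Its value is at least that of CA-CORE and at least $\frac4{15}\mathrm{OPT}$. For $R\ge36$, it is also at least*
$$\frac13\Big(1-\frac2L-\frac{6L}R\Big)\mathrm{OPT}=\Big(\frac13-O(R^{-1/2})\Big)\mathrm{OPT}.$$

*Proof.* The first two bounds follow from step 5. For the third, Lemma 1 shows that the 2-matching weighs at least OPT/3.

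In a cycle of length $\ell>L$, delete $\lceil\ell/L\rceil$ edges spaced at most $L$ apart. The best rotation loses at most a fraction $\lceil\ell/L\rceil/\ell\le2/L$ of the weight. A long path is treated as a cycle with a zero-weight closing edge.

Step 2 sets aside at most $5LN/R+L\le6LN/R$ qubits. Their components have the least weight per qubit, so at most a further fraction $6L/R$ is lost.

It remains to check that the other components fit. Consider a band of $h$ rows. Any site outside its first and last rows, and outside its first and last $L$ columns, belongs to a tile lying wholly inside the band. These tiles cover at least $(h-2)(C-2L)\ge n_\ell$ sites, which suffices.

The total number of rows in all bands is at most
$$\frac{(1-5L/R)\,N}{C-2L}+3L\le R,$$
because $(1-3L/R)(1-2L/C)\ge1-5L/R$. Cells in different bands have no common site, so the crossed cells are legal.

The 2-matching, the baseline path and the minimum cuts each take time $O(N^3)$, and they dominate the running time. ∎

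### 4.4 Hardness of Approximation

**Theorem 10.** *There is a constant $\gamma>0$ such that approximating OPT within a factor $1-\gamma$ is NP-hard, even for square grids and weights in $\{0,1,2\}$.*

*Proof.* *From matchings to cliques.* Start from an instance of three-dimensional matching as in Section 2.2. Duplicate its third part, so that each triple becomes a quadruple $(e_1,e_2,e_3,e_4)$ of elements. We build a graph $G=(V,E)$ on the elements and some new vertices, using a gadget of a standard type [10].

For each quadruple, add a clique on new vertices $g_1,\dots,g_4$ and four new triangles $T_1,\dots,T_4$. Join every vertex of $T_i$ to both $g_i$ and $e_i$. Then $|V|\le(4+16B)q$. The only 4-cliques are the central cliques $\{g_1,\dots,g_4\}$ and the sets $T_i\cup\{g_i\}$ and $T_i\cup\{e_i\}$.

A perfect matching gives a partition of $V$ into 4-cliques. For a matched quadruple, use the central clique and the sets $T_i\cup\{e_i\}$. For any other quadruple, use the sets $T_i\cup\{g_i\}$.

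Conversely, suppose that disjoint 4-cliques cover all but $r$ vertices. A gadget whose new vertices are all covered takes either all four of its elements or none. Any other gadget contains an uncovered new vertex and takes at most one element of the first part. So the gadgets taking four elements give a matching of size at least $q-r$. In a no-instance, this forces $r\ge\eta q$.

*The circuit.* Give the edges of $G$ weight 1. For each $v\in V$, add three private qubits that form with $v$ a clique whose six edges have weight 2. Let $R=C=4\lceil\sqrt{|V|/4}\,\rceil$.

*Yes-instances.* Put each clique of the partition on the central cell of its own $4\times4$ block. Fill each corner cell with the private qubits of the vertex it contains, and cross these five cells. This layout is legal and has value $13.5|V|$.

*No-instances.* In any layout, credit $v$ with the coupled weight of its private clique, plus half the number of coupled $G$-edges at $v$. The credits sum to the value. If some private pair is uncoupled, the credit is at most $10+6/2=13$.

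Otherwise the private clique fills a crossed cell, and all other neighbours of $v$ lie in the opposite cell at $v$. Call $v$ *good* if that opposite cell is crossed and holds three $G$-neighbours of $v$. Good vertices have credit 13.5, and all others have credit at most 13. If $\beta$ vertices are not good, the value is at most $13.5|V|-\beta/2$.

A good vertex lies in exactly two crossed cells, and one of them holds its private qubits. Hence the crossed cells consisting of four good vertices are disjoint 4-cliques of $G$. A vertex outside these cliques is either not good, or shares a crossed cell with a vertex that is not good. By Lemma 1, at most $7\beta$ vertices are uncovered.

Thus $\beta\ge\eta q/7$, and the value is at most $13.5|V|-\eta q/14$. Since $|V|\le(4+16B)q$, the two cases differ by a constant factor. ∎

## 5. Discussion and Future Work

**Scope of the guarantees.** Our theorems concern the objective that CA-CORE optimizes and its distance-aware extension. They do not bound the SWAP count, depth or fidelity after a router has moved the qubits. We ran no experiments and make no claim about the benchmark percentages in [3].

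**Running time.** Algorithm 1 is polynomial but impractical. On large grids it takes time $N^{O(k^2)}$. Its guarantee passes 1/3 at $k=8$, but reaches 0.448 only near $k=1100$. Algorithm 2 is cubic, although its guarantee exceeds 4/15 only on very large grids. At present device sizes, its proven benefits are the ratio 4/15, optimal diagonals for the chosen placement, and a value never below that of CA-CORE.

**The best ratio.** A wide gap remains between Theorems 7 and 10. We do not know whether 1/2 is attainable in polynomial time.

## 6. Related Work

The closest work is CA-CORE [3], from which we take the problem. Li et al. [1] stated the rule against adjacent crossed cells and weighted each cell by its diagonals, but selected the cells greedily. Lin et al. [2] optimize architectures with an SMT solver under a different collision rule. Kaya [11] gives an exact branch-and-bound method for static qubit allocation.

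With the crossed cells fixed, our problem is a maximum quadratic assignment problem, for which Makarychev et al. [12] give an $O(\sqrt n)$-approximation in general. It is also a case of maximum-welfare seat arrangement [13]. Bekos et al. [14] give constant-factor algorithms for the related problem of realizing weighted contacts between rectangles in the unbounded plane.

Several ingredients of our method are known. Cutting a lattice at a random offset is the shifting technique of Baker [9]. Independent sampling from a configuration linear program is used for separable assignment [15], and sampling clusters while discarding covered vertices is used in correlation clustering [16]. The constant $(1-e^{-2})/2$ arises from a similar two-endpoint calculation in contention resolution for matchings [17]. We combine these ideas through cyclic windows that respect the coupler constraint, and we exceed that constant by exploiting adjacent vacancies.

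## 7. Conclusion

CA-CORE can capture as little as one sixth of the gate weight that the best legal coupling map supports, and an optimal path raises this only to one third. Sampling two-dimensional patches and filling their vacancies achieves 0.448 in polynomial time, under the same hardware constraint and with no additional qubits. Tiling a maximum-weight 2-matching achieves 1/3 − o(1) in cubic time. Some constant loss is unavoidable unless P = NP.
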